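\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Lr}{\operatorname{LCS}^\bullet}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\rk}{\mathrm k}
\newcommand{\ttT}{\mathtt T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}

\title{The largest common subtree of two Bienaym\'e trees of finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Largest common subtrees, Bienaym\'e--Galton--Watson trees, large degrees}
\subjclass[2010]{60C05, 60J80, 05C05, 05C60}

\begin{document}

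\begin{abstract}
We find the first-order asymptotics of the largest common subtree of two independent critical Bienaym\'e trees of size $n$, assuming only finite variances. Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir obtained a limit law at scale $\sqrt n$ when one offspring distribution $\mu$ has a finite moment of order $2+\kappa$. We show that the optimal hypothesis on $\mu$ is $\mu([k,\infty))=o((k\log k)^{-2})$. If both tails are instead $k^{-2}(\log k)^{-\lambda+o(1)}$ with $1\le\lambda\le2$, the size is
$\sqrt n\exp\big((\frac{2-\lambda}{4\log2}+o(1))(\log\log n)^2\big)$.
We also prove their conjecture on rooted common subtrees for all finite variances.
\end{abstract}

\maketitle

\section{Introduction}

Given two finite trees $t$ and $t'$, let $\LCS(t,t')$ be the largest number of vertices of a tree that embeds in both as a subgraph. For rooted trees, $\Lr(t,t')$ is the same maximum when the embeddings must send root to root.

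Throughout, $\mu$ and $\mu'$ are offspring distributions with mean $1$ and variances $\sigma^2,\sigma'^2\in(0,\infty)$. We write $\bmu(k)=\mu([k,\infty))$ and $\bmu'(k)=\mu'([k,\infty))$. Let $\tau,\tau'$ be independent Bienaym\'e trees with these offspring distributions, and let $\tau_n,\tau_n'$ be their versions conditioned to have $n$ vertices. Limits are taken along those $n$ for which both conditionings are possible. By Aldous's theorem \cite{Ald},
\begin{equation}\label{crt}
\big(n^{-1/2}\cdot\tau_n,\ n^{-1/2}\cdot\tau_n'\big)\xrightarrow{\ \mathrm d\ }\big(\tfrac2\sigma\cdot\mathcal T,\ \tfrac2{\sigma'}\cdot\mathcal T'\big)
\end{equation}
in the rooted Gromov--Hausdorff sense, where $\mathcal T,\mathcal T'$ are the real trees coded by two independent standard Brownian excursions.

The \emph{star} $F_k$ is the tree whose root has $k$ children, each carrying an independent copy of $\tau$. The \emph{root-biased} tree $\tau_*$ equals $F_k$ with probability $(k+1)\mu(k+1)$. Define $F'_k$ and $\tau'_*$ from $\mu'$, independently, and put
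\[c=c_{\mu,\mu'}=\E[\Lr(\tau_*,\tau_*')]\in[1,\infty).\]
For two compact real trees, let $\Phi$ denote the greatest total length of a tree with at most three leaves that embeds isometrically in both. Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir \cite{AABDK} proved that, jointly with \eqref{crt},
\begin{equation}\label{limit}
n^{-1/2}\LCS(\tau_n,\tau_n')\xrightarrow{\ \mathrm d\ }c\,\Phi\big(\tfrac2\sigma\cdot\mathcal T,\tfrac2{\sigma'}\cdot\mathcal T'\big),
\end{equation}
provided that $\sum_k k^{2+\kappa}\mu(k)<\infty$ for some $\kappa>0$. Our first result identifies exactly what has to be asked of $\mu$.

\begin{thm}\label{thm:threshold}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\bmu(k)=o\big((k\log k)^{-2}\big)$ as $k\to\infty$.
\item[(ii)] For every $\mu'$, the convergence \eqref{limit} holds jointly with \eqref{crt}.
\item[(iii)] The convergence \eqref{limit} holds for $\mu'=\mu$.
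\end{enumerate}
\end{thm}

We deduce this from a formula that holds for every pair $\mu,\mu'$. Let $\rk_u$ be the number of children of a vertex $u$. For each neighbour of $u$, record the length of the longest path that leaves $u$ through that neighbour. List these lengths as $a_1(u)\ge a_2(u)\ge\cdots$, padded with zeros. Set
\[s(k,k')=\E[\Lr(F_k,F'_{k'})],\]
a deterministic function that is non-decreasing in each variable, and
\[M_n=\max_{u\in\tau_n,\,u'\in\tau_n'}\Big\{s(\rk_u,\rk_{u'})+c\sum_{j=1}^3a_j(u)\wedge a_j(u')\Big\}.\]

\begin{thm}\label{thm:main}
For all $\mu,\mu'$ of finite variance, $\LCS(\tau_n,\tau_n')/M_n\to1$ in probability.
\end{thm}

Thus the only correction to the picture of \cite{AABDK} is a single star, placed where the three paths meet. Write $\Delta_n,\Delta_n'$ for the maximum out-degrees of $\tau_n,\tau_n'$.

\begin{cor}\label{cor:pairs}
The convergence \eqref{limit} holds if and only if $s(\Delta_n,\Delta'_n)/\sqrt n\to0$ in probability. In that case it holds jointly with \eqref{crt}.
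\end{cor}

\subsection{Discussions}

For $\mu=\mu'$ with $\mu(k)\sim\mathrm{const}\cdot k^{-3}(\log k)^{-\lambda}$ and $1<\lambda<2$, the appendix of \cite{AABDK} constructs a common subtree with of order $\sqrt n(\log n)^{1-\lambda/2}$ vertices. The true correction to $\sqrt n$ exceeds every power of $\log n$.

\begin{thm}\label{thm:beyond}
If both $\bmu(k)$ and $\bmu'(k)$ equal $k^{-2}(\log k)^{-\lambda+o(1)}$, where $1\le\lambda\le2$, then
\[\frac{\log\big(\LCS(\tau_n,\tau_n')/\sqrt n\big)}{(\log\log n)^2}\longrightarrow\frac{2-\lambda}{4\log2}\qquad\text{in probability.}\]
For arbitrary $\mu,\mu'$ of finite variance and $\eps>0$, the left-hand side is at most $\frac1{4\log2}+\eps$ with high probability.
\end{thm}

The universal constant is attained by tails of order $k^{-2}(\log k)^{-1}(\log\log k)^{-2}$. Large degrees have no such effect on the rooted problem. The next result settles the first open problem of \cite{AABDK} in its stronger form.

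\begin{thm}\label{thm:rooted}
For all $\mu,\mu'$ of finite variance, jointly with \eqref{crt},
\[n^{-1/2}\Lr(\tau_n,\tau_n')\xrightarrow{\ \mathrm d\ }c\min\big\{\Ht(\tfrac2\sigma\cdot\mathcal T),\Ht(\tfrac2{\sigma'}\cdot\mathcal T')\big\},\]
where $\Ht$ denotes height.
\end{thm}

Theorem~\ref{thm:threshold} suggests that, for an individual pair, \eqref{limit} might be equivalent to
\begin{equation}\label{mincond}
\bmu(k)\wedge\bmu'(k)=o\big((k\log k)^{-2}\big).
\end{equation}
This is true when one tail is at most a constant times the other, by Theorem~\ref{thm:threshold} and the first half of the next statement. It is false in general.

\begin{prop}\label{prop:min}
The convergence \eqref{limit} implies \eqref{mincond}. There are $\mu,\mu'$ of finite variance that satisfy \eqref{mincond} but for which $\LCS(\tau_n,\tau_n')/\sqrt n$ is not tight.
\end{prop}

\subsection{Outline and proof overview}
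Section~\ref{sec:prelim} collects the tools and the results that we quote.

\smallskip
{\bf Section~\ref{sec:forks}:} Call a vertex of a common rooted subtree a fork if more than $y$ of its descendants lie outside its largest child subtree. In unconditioned trees, the root can be a fork with probability at most $y^{-4+o(1)}$. This is small enough to limit the number of forks, even near vertices of large degree.

\smallskip
{\bf Section~\ref{sec:stars}:} We estimate $s$. Two stars of degree $k$ can be matched so that vertices of degree $d$, lying at equal heights in their pendant trees, are matched too. This works for $d$ up to about $\sqrt k$. It suggests that $f(k)=s(k,k)/k$ obeys
\[f(k)\approx\log k+\sum_{d\le\sqrt k,\ d\text{ dyadic}}d\sqrt{\bmu(d)}\,f(d).\]
If $d\sqrt{\bmu(d)}=o(1/\log d)$, the sum is harmless and $f(k)$ is of order $\log k$. For $\lambda<2$, each of roughly $\log_2\log k$ levels of nesting contributes a power of a logarithm. The delicate case is the first, since we can lose only a constant factor and know nothing of $\mu'$ beyond its variance. There we freeze the first tree and run an induction on an Orlicz norm taken over the second.

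\smallskip
{\bf Section~\ref{sec:cond}:} We show that every common subtree of $\tau_n$ and $\tau_n'$ splits substantially at no more than one vertex. Theorems~\ref{thm:main} and~\ref{thm:rooted} follow.

\smallskip
{\bf Section~\ref{sec:limit}:} We combine Theorem~\ref{thm:main} with the estimates on $s$. Section~\ref{sec:open} lists what remains open, and Appendix~\ref{app} contains the example for Proposition~\ref{prop:min}.

\subsection{Related work}
The closest work is \cite{AABDK}, and we use three of its results, stated in Proposition~\ref{prop:input}. Several ideas also come from there: following the largest child, the law of large numbers along a path that produces $c$, and pairing the pendant trees of two stars by height. That paper also observes that distances between branch points of independent continuum trees never agree; Lemma~\ref{lem:rare}(f) is a quantitative discrete counterpart.

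Largest common subtrees of uniform attachment trees are much larger, with at least $n^{0.83}$ vertices \cite{UA}. For maximum agreement subtrees of leaf-labelled binary trees, see \cite{Ald22,BS,Khe}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a finite positive constant that may change between occurrences. It may depend on $\mu,\mu'$ and on exponents such as $\eps$ fixed in the statement at hand. Let $\xi$ have law $\mu$. Statements made for $\mu$ have their analogues for $\mu'$.

\subsection{Notation and the Many-to-Few formula}
Vertices of Bienaym\'e trees carry their Ulam--Harris labels. For a rooted tree $t$, we write $\#t$, $\Ht(t)$ and $\Delta(t)$ for its size, height and maximum out-degree. The tree of descendants of $u$, including $u$, is $\theta_ut$. A rooted tree is \emph{binary} if every vertex has at most two children. A common subtree always comes with its two embeddings. If $R$ is a subtree of $t$ and $v\in R$, the \emph{side tree} of $v$ is the component of $v$ after deleting the edges of $R$ from $t$, rooted at $v$.

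The following standard identity comes from the branching property by induction.

\begin{lem}[Many-to-Few]\label{lem:mtf}
Let $R$ be a finite rooted tree in which $v$ has $j_v$ children, and let $g_v$ be non-negative functions. Summing over root-preserving embeddings $\phi:R\to\tau$,
\[\E\Big[\sum_\phi\prod_{v\in R}g_v(\text{side tree of }\phi(v))\Big]=\prod_{v\in R}\ \sum_{k\ge j_v}\frac{k!}{(k-j_v)!}\,\mu(k)\,\E[g_v(F_{k-j_v})].\]
\end{lem}

In a union bound over embeddings, the side trees may therefore be treated as independent. A leaf of $R$ carries a copy of $\tau$, a vertex with one child carries a copy of $\tau_*$, and a vertex with two children has total weight $\sigma^2$. We often apply the lemma to $\tau$ and $\tau'$ at once.

\subsection{Shape of critical Bienaym\'e trees}
We use the classical estimates
\begin{equation}\label{basic}
\frac{C^{-1}}{j+1}\le\P(\Ht(\tau)\ge j)\le\frac C{j+1},\qquad
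\P(\#\tau\ge m)\le\frac C{\sqrt m},\qquad \P(\#\tau=n)\ge \frac{C^{-1}}{n^{3/2}},
\end{equation}
and the fact that $r$ independent copies of $\tau$ have total size $m$ with probability at most $Crm^{-3/2}$; see \cite{KNS,Jan}. Two consequences are
\begin{equation}\label{basic2}
\P(\Ht(\tau)=j)\le C(j+1)^{-2},\qquad \P(\Delta(\tau)\ge d)\le C\sqrt{\bmu(d)}\le C/d.
\end{equation}
For the first, $q_j=\P(\Ht(\tau)\ge j)$ satisfies $1-q_{j+1}=\E[(1-q_j)^\xi]\le1-q_j+\sigma^2q_j^2/2$. For the second, optimize the bound $C/h+h\bmu(d)$ over the height $h$.

\begin{lem}\label{lem:deg}
\begin{enumerate}
\item[(a)] $\P(\Delta_n\ge k)\le Cn\bmu(k)$ and $\P(\Delta_n<k)\le Ce^{-n\bmu(k)/2}$. In particular, $\Delta_n/\sqrt n\to0$ in probability.
\item[(b)] If $\liminf n\bmu(k_n)>0$ along a sequence of $n$, then $\liminf\P(\Delta_n\ge k_n)>0$ along it.
\item[(c)] For each $\eps>0$ there is $p>0$ such that, with high probability, the conditional probability of $\operatorname{diam}(\tau_n)<\eps\sqrt n$ given the multiset of out-degrees is at least $p$.
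\end{enumerate}
\end{lem}

\begin{proof}
By the cycle lemma, the multiset of out-degrees is that of $n$ copies of $\xi$ conditioned to sum to $n-1$. By the local limit theorem, any $\lceil n/2\rceil$ of these have density at most $C$ with respect to independent copies. This gives (a). For fixed $K$ and large $n$, the density is also bounded below on the event that their sum is within $K\sqrt n$ of $n/2$. Taking $K$ large gives (b).

Applying the upper bound to each half shows that the empirical offspring distribution and its second moment converge in probability to those of $\mu$. Given its out-degrees, $\tau_n$ is a uniform plane tree with those out-degrees. Broutin and Marckert \cite[Theorem~1]{BM} prove that such trees, rescaled by $n^{-1/2}$, converge to $\frac2\sigma\cdot\mathcal T$ whenever these two convergences hold and the maximum degree is $o(\sqrt n)$. Since $\mathcal T$ has arbitrarily small diameter with positive probability, (c) follows.
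\end{proof}

For $K\ge1$, let $\mathcal G_K$ be the event that the following are all at most $K\sqrt n$ in $\tau_n$: the height, the size of each generation, and, for each vertex, the total number of children of its strict ancestors. Then
\begin{equation}\label{GK}
\lim_{K\to\infty}\liminf_{n\to\infty}\P(\mathcal G_K)=1.
\end{equation}
For the first two quantities, see \cite{ADJ}. The third is at most the height plus the maxima of the \L ukasiewicz paths of $\tau_n$ and of its mirror image, and these are tight at scale $\sqrt n$.

\begin{lem}\label{lem:transfer}
Consider a property of a vertex, or of a pair of vertices, that is determined by the out-degrees of their ancestors and of their descendants within distance $\sqrt n/(8K)$. Let $N(t)$ count the vertices, or pairs, of $t$ that have this property and lie at heights at most $K\sqrt n$. For large $n$,
\[\E[N(\tau_n);\mathcal G_K]\le CK\sqrt n\;\E[N(\tau)].\]
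\end{lem}

\begin{proof}
Fix the vertex or pair, the set $A$ of these ancestors and descendants, and the out-degrees on $A$. If these data can occur on $\mathcal G_K$, then $\#A\le4K\sqrt n+n/4\le n/2$, and $A$ has $r\le4K\sqrt n$ children outside $A$. Given that $\tau$ displays the data, it has size $n$ with probability at most $Crn^{-3/2}$. By \eqref{basic}, the data are at most $Cr$ times more likely in $\tau_n$ than in $\tau$. Now sum over the data.
\end{proof}

\subsection{Concentration}
Let $Z\ge0$ be a function of finitely many independent variables. Suppose there are functions $Z_i$, not depending on the $i$th variable, such that $0\le Z-Z_i\le y$ and $\sum_i(Z-Z_i)\le2Z$. The inequalities of McDiarmid and Reed for self-bounding functions \cite{MR} (see also \cite{BLM}) give $\P(|Z-\E Z|\ge r)\le2\exp(-r^2/(4y(\E Z+r)))$. Hence
\begin{equation}\label{conc}
\P\big(|Z-\E Z|>\eta\,\E Z+yz\big)\le2e^{-\eta z/8}\qquad(0<\eta\le1,\ z>0).
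\end{equation}
This covers sums of independent variables with values in $[0,y]$.

It also covers truncated stars. For rooted trees $t,t'$ and $x\ge1$, let
\[S^x(t,t')=1+\max_\pi\sum_{(w,w')\in\pi}\Lr(\theta_wt,\theta_{w'}t')\wedge x,\qquad s^x(k,k')=\E[S^x(F_k,F'_{k'})],\]
where $\pi$ ranges over partial matchings between the children of the two roots. Note that $S^\infty=\Lr$. Forbidding one pendant tree lowers $S^x$ by at most the weight of the pair that contains it in an optimal matching. So \eqref{conc} holds for $Z=S^x(F_k,F'_{k'})$ with $y=x$.

\subsection{Three earlier results}
Put $X=\Lr(\tau,\tau')$, $X_*=\Lr(\tau_*,\tau_*')$ and $H=\Ht(\tau)\wedge\Ht(\tau')$. Let
\[Y_n=\max_{u\in\tau_n,\,u'\in\tau'_n}\sum_{j=1}^3a_j(u)\wedge a_j(u'),\]
the largest number of edges of a common subtree with at most three leaves. The following statements are proved in \cite{AABDK} using finite variances only: (a) and (b) in Section~3, and (c) in Section~5.2.

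\begin{prop}[\cite{AABDK}]\label{prop:input}
Let $\eps,\gamma>0$.
\begin{enumerate}
\item[(a)] $\P\big(H\le h,\ X>h^\eps(1+H)\big)\le Ch^{-\gamma}$ for $h\ge1$.
\item[(b)] $\P(X>x)+\P(X_*>x)\le Cx^{-2+\eps}$ for $x\ge1$.
\item[(c)] $Y_n/\sqrt n$ converges in distribution to $\Phi(\frac2\sigma\cdot\mathcal T,\frac2{\sigma'}\cdot\mathcal T')$, jointly with \eqref{crt}.
\end{enumerate}
\end{prop}

\section{Common rooted subtrees of unconditioned trees}\label{sec:forks}

Let $\ttT$ be a finite rooted tree. The \emph{light mass} of $v\in\ttT$ is $\#\theta_v\ttT-\max_w\#\theta_w\ttT$, the maximum being over the children of $v$; a leaf has light mass $1$. We call $v$ a \emph{$y$-fork} if its light mass exceeds $y$. The \emph{heavy path} from $v$ repeatedly moves to a child with the most descendants, and the light masses along it add up to $\#\theta_v\ttT$. Observe that, for a child $w$ of $v$,
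\begin{equation}\label{obs}
\text{if $\#\theta_w\ttT>y$ and $v$ is not a $y$-fork, then }\#\theta_v\ttT-\#\theta_w\ttT\le y.
\end{equation}
In particular, a vertex with two children that each have more than $y$ descendants is a $y$-fork.

\subsection{The cost of one fork}

\begin{lem}\label{lem:onefork}
For $\eps>0$ and $y\ge1$, the probability that some common rooted subtree of $\tau$ and $\tau'$ has a $y$-fork at its root is at most $Cy^{-4+\eps}$.
\end{lem}

\begin{proof}
Take $\eps$ small and set $z=y^{1-\eps}$ and $d=y^{1-2\eps}$. We exclude three events.
\begin{itemize}
\item The subtrees of two disjoint pairs of children of the roots both have $\Lr>z$. This has probability at most $\sigma^2\sigma'^2\P(X>z)^2\le Cy^{-4+6\eps}$.
\item Both roots have more than $d$ children. This has probability at most $Cy^{-4+8\eps}$.
\item Some pair of children realizes the event in Proposition~\ref{prop:input}(a), with $h=y$ and exponent $\eps/2$. This has probability at most $Cy^{-4}$.
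\end{itemize}
Otherwise one root, say that of $\tau$, has at most $d$ children $w$, and the light mass of the root of any common rooted subtree is at most
\[1+\sum_w\big(y^{\eps/2}(1+\Ht(\theta_w\tau))\big)\wedge z.\]
A sum of at most $d$ such terms has mean $O(y^{1-3\eps/2}\log y)$. By \eqref{conc}, it exceeds $y-1$ with probability at most $C\exp(-y^\eps/C)$. Rename $\eps$.
\end{proof}

\begin{lem}\label{lem:excess}
For $\eps>0$ and $x\ge1$, we have $\E[X;\,X>x\vee8cH]\le Cx^{-2+\eps}$.
\end{lem}

\begin{proof}
By summing over dyadic multiples of $x$, it suffices to show, for small $\eps$, that
\[\P(x<X\le2x,\ X>8cH)\le Cx^{-3+5\eps}.\]
On this event the heavy path from the root of a largest common rooted subtree has length $\ell\le x/(4c)$. Put $y=x^{1-\eps}$. By Lemmas~\ref{lem:mtf} and~\ref{lem:onefork}, the probability that this path contains a $y$-fork is at most $C(x+1)y^{-4+\eps}$. The remaining case has probability at most
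\[\sum_{\ell\le x/(4c)}\P\Big(1+\sum_{i=1}^\ell X_{*,i}\wedge y>x\Big),\]
where the $X_{*,i}$ are independent copies of $X_*$. Each inner sum has mean at most $x/4$, so \eqref{conc} bounds this by $Cx\exp(-x^\eps/C)$.
\end{proof}

\subsection{Skeletons with several forks}
In this subsection $y=h^{4/5}$, and fork means $y$-fork.

\begin{lem}\label{lem:forks}
There is an integer $h_0\ge3$ such that, for $h\ge h_0$ and $m\ge1$, the following has probability at most $h^{-m/10}$. Some common rooted subtree $\ttT$ of $\tau,\tau'$ of height at most $h$ has a subtree $R$, containing the root and at least $m$ forks of $\ttT$, such that either
\begin{enumerate}
\item[(i)] $R$ is binary, or
\item[(ii)] the images of the vertices of $R$ have at most $h$ children in both $\tau$ and $\tau'$.
\end{enumerate}
\end{lem}

\begin{proof}
Select $m$ forks in $R$ of smallest height, and replace $R$ by the union of their ancestral lines. By \eqref{obs}, a vertex with two or more children in $R$ is a fork, and so has been selected. Thus $R$ arises from a rooted tree on the $m$ selected vertices by subdividing edges and adding a path from the root. There are at most $4^m(h+1)^m$ possibilities.

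Apply Lemma~\ref{lem:mtf} to both trees. Unselected vertices have weight $1$. A selected vertex with $j$ children in $R$ has the following weight.
\begin{itemize}
\item If $j=0$, at most $Cy^{-4+\eps}$, by Lemma~\ref{lem:onefork}.
\item If $j=1$, at most $\P(X_*>y)\le Cy^{-2+\eps}$, since its side tree in $\ttT$ is at least as large as its light mass.
\item If $j=2$, at most $\sigma^2\sigma'^2$.
\item If $j\ge3$, at most $Ch^{2j-4}$, since we are in case (ii) and $\E[\xi^j;\xi\le h]\le h^{j-2}\E[\xi^2]$.
\end{itemize}
Each bound is at most $Ch^{2j}y^{-4+\eps}$, and the values of $j$ sum to $m-1$. The probability is therefore at most $(Ch^3y^{-4+\eps})^m\le(Ch^{-1/5+\eps})^m$. Take $\eps=1/20$.
\end{proof}

\begin{lem}\label{lem:skeleton}
Let $h\ge2$, $m\ge1$ and $z>0$. Outside an event of probability at most $(Ch)^me^{-z/8}$, the following holds. Let $R$ be any binary common rooted subtree of $\tau,\tau'$ of height at most $h$. Let $A\subseteq R$ have at most $m$ elements and contain every vertex that does not have exactly one child. Then
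\[\sum_{v\in R\setminus A}X_v\wedge y\le2c\,\#R+yz,\]
where $X_v$ is $\Lr$ of the side trees of $v$ in $\tau$ and $\tau'$.
\end{lem}

\begin{proof}
As above, there are at most $(Ch)^m$ shapes $(R,A)$, each of total weight at most $C^m$. In Lemma~\ref{lem:mtf}, the $X_v$ with $v\notin A$ become independent copies of $X_*$. Apply \eqref{conc} with $\eta=1$.
\end{proof}

\begin{lem}\label{lem:crude}
Let $h\ge h_0$ and $L\ge\log h$. With probability at least $1-e^{-L}$, if $\tau$ and $\tau'$ both have height and maximum out-degree at most $h$, then
\[X\le\frac{CL}{\log h}\Big(s\big(\Delta(\tau),\Delta(\tau')\big)+hL^2\Big).\]
\end{lem}

\begin{proof}
Let $m=\lceil20L/\log h\rceil$, let $x=ChL$ with $C$ large, and let $\ttT$ be a largest common rooted subtree. Under the stated bounds on the trees, each of the following fails with probability at most $e^{-2L}$.
\begin{itemize}
\item $\ttT$ has fewer than $m$ forks (Lemma~\ref{lem:forks}).
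\item Along every path from the root of $\ttT$, the sizes of the side trees in $\ttT$, each truncated at $y$, sum to at most $x$ (Lemma~\ref{lem:skeleton} with $\#A=1$).
\item $S^x(\theta_u\tau,\theta_{u'}\tau')\le2s(\rk_u,\rk_{u'})+CxL$ whenever $u,u'$ have the same height (Lemma~\ref{lem:mtf} and \eqref{conc}).
\end{itemize}
Assume all three. By following heavy paths, any $\theta_w\ttT$ without forks has size at most $x$. This settles the case where $\ttT$ has no fork.

Otherwise let $R$ be the union of the ancestral lines of the forks. By \eqref{obs}, the side trees of the non-forks of $R$ have total size at most $mx$. A child outside $R$ of a fork has at most $x$ descendants. So the side tree of a fork with images $u,u'$ has size at most $S^x(\theta_u\tau,\theta_{u'}\tau')$. Adding these contributions proves the lemma.
\end{proof}

\section{The largest common subtree of two stars}\label{sec:stars}

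The aim of this section is to prove the following two estimates. Write $g_\gamma(k)=\exp(\gamma(\log\log k)^2)$.

\begin{prop}\label{prop:light}
If $\bmu(k)=o((k\log k)^{-2})$, then $s(k,k')\le Ck\log(2k')$ for all $k,k'\ge1$.
\end{prop}

\begin{prop}\label{prop:heavy}
Under the tail assumption of Theorem~\ref{thm:beyond}, $s(k,k)=k\,g_{\gamma+o(1)}(k)$ with $\gamma=\frac{2-\lambda}{4\log2}$. For all $\mu,\mu'$, we have $s(k,k)\le k\,g_{\gamma+o(1)}(k)$ with $\gamma=\frac1{4\log2}$.
\end{prop}

\subsection{Truncation}
If $N,N'$ are independent binomial variables with means at least $m\ge m_0>0$, the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\E[N\wedge N']\ge m/C,
\end{equation}
where $C$ depends only on $m_0$. Part (a) below is essentially in the appendix of \cite{AABDK}.

\begin{lem}\label{lem:star}
Let $k,k',x\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] $s(k,k)\ge C^{-1}k\log k$.
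\item[(b)] $0\le s(k,k')-s^x(k,k')\le C(k\wedge k')\log\big(e+(k\vee k')/x\big)+Ckk'x^{-2+\eps}$.
\item[(c)] $\P\big(\Lr(F_k,F'_k)\ge s(k,k)/2\big)\to1$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_r,N_r'$ count the pendant trees of height at least $r$ in the two stars. Pairing these trees in decreasing order of height gives $\Lr\ge\sum_{j\ge0}N_j\wedge N'_j$. Apply \eqref{basic} and \eqref{PZ} for $j<k$ to get (a).

For (b), suppose that $k\le k'$ and apply to each matched pair the inequality
\[X\le X\wedge x+8cH\I{8cH>x}+X\I{X>x\vee8cH}.\]
We sum the last term over all $kk'$ pairs and use Lemma~\ref{lem:excess}. In any matching, at most $N_r\wedge N_r'$ pairs have $H\ge r$, and
\[\E[N_r\wedge N_r']\le\E[N_r]\wedge\E[N_rN_r']\le C\frac kr\Big(1\wedge\frac{k'}r\Big).\]
With $r_0=x/(8c)$, the middle terms therefore contribute at most
\[8c\Big(r_0\,\E[N_{r_0}\wedge N'_{r_0}]+\int_{r_0}^\infty\E[N_r\wedge N'_r]\,\mathrm dr\Big)\le Ck\log(e+k'/x).\]

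For (c), take $x=k^{1-\delta}$. If $\delta$ is small, (a) and (b) give $s^x(k,k)\ge\frac34s(k,k)$ for large $k$. Now use \eqref{conc} with $\eta=1/8$ and $z=k^{\delta/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:light}}
Fix $\beta=9/10$. For a deterministic finite plane tree $t$, define the Orlicz norm
\[W(t)=\min\Big\{w>0:\ \E\exp\big((\Lr(t,\tau')/w)^{1/\beta}\big)\le2\Big\}.\]
Then $1\le W(t)\le2\#t$. At each vertex $v$, rank the children $w$ by decreasing $W(\theta_wt)$, breaking ties by the plane order. Call all but the first two \emph{minor}, and set
\[b(v)=\sum_{w\text{ minor child of }v}W(\theta_wt),\qquad B(t)=\Big(\sum_{v\in t}b(v)^3\Big)^{1/3}.\]
Let $V_j(t)$ be the number of $v\in t$ with $\Ht(\theta_vt)=j$, and let $D(t)=\sum_{j\ge0}V_j(t)^{1-\beta}$. No vertex counted by $V_j(t)$ is an ancestor of another. Hence a rooted subtree $R$ of $t$ with at most $m$ leaves satisfies
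\begin{equation}\label{length}
\#R\le\sum_j m\wedge V_j(t)\le m^\beta D(t).
\end{equation}
Finally, let $\mathbb T_h$ be the set of trees with height at most $h$ and size at most $h^2$. The next lemma needs only finite variances.

\begin{lem}\label{lem:orlicz}
Let $h\ge h_0$. For all $t\in\mathbb T_h$ outside a set of probability at most $h^{-3}$ under the law of $\tau$,
\[W(t)\le C\Big(\frac{D(t)}{(\log h)^\beta}+B(t)+h^{0.92}\Big).\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:light} using Lemma~\ref{lem:orlicz}]
Let $e_i=\E[W(\tau);\tau\in\mathbb T_{2^i}]<\infty$. We first show that
\begin{equation}\label{ei}
e_i\le Ci^{1/10}\qquad(i\ge1).
\end{equation}
Put $h=2^i$ and $\mathcal A=\{\tau\in\mathbb T_h\setminus\mathbb T_{h/2}\}$, so that $\P(\mathcal A)\le C/h$. By Lemma~\ref{lem:mtf} and \eqref{basic2}, $\E[V_j(\tau);\mathcal A]\le Ch(j+1)^{-2}$. H\"older's inequality gives
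\[\E[D(\tau);\mathcal A]\le C\sum_{j=0}^hh^{-9/10}\big(h(j+1)^{-2}\big)^{1/10}\le C.\]

Next, suppose that $b$ is the sum of all but the two largest of some numbers $W_1,\dots,W_d\ge0$. Any sum that omits at most two of them is at least $b$, so
\[b^3\le\sum_{p,q,r\text{ distinct}}W_pW_qW_r.\]
On $\mathcal A$, all the trees $\theta_w\tau$ lie in $\mathbb T_h$, so we may replace $W$ by $W\mathbf 1_{\mathbb T_h}$, whose mean is $e_i$. After this replacement, given $\rk_v=d$, the variable $b(v)$ has mean at most $de_i$ and third moment at most $(de_i)^3$. We use the third moment and H\"older's inequality for vertices with at most $h/i$ children, and the first moment for the others. This gives
\[\E[B(\tau);\mathcal A]\le\P(\mathcal A)^{2/3}\big((h+1)\E[\xi^3;\xi\le h/i]\big)^{1/3}e_i+(h+1)\E[\xi;\xi>h/i]\,e_i.\]
The hypothesis on $\bmu$ implies
\[\E[\xi^3;\xi\le d]=o\big(d/\log^2d\big),\qquad \E[\xi;\xi>d]=o\big(1/(d\log^2d)\big).\]
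Both terms above are thus $o(e_i/i)$. The exceptional trees in Lemma~\ref{lem:orlicz} contribute at most $2/h$ to $e_i-e_{i-1}$, and the term $h^{0.92}$ contributes at most $Ch^{-0.08}$. For large $i$, we obtain
\[\Big(1-\frac1{20i}\Big)e_i\le e_{i-1}+Ci^{-9/10}.\]
Since $(i-1)^{1/10}\le(1-\frac1{10i})\,i^{1/10}$, induction gives \eqref{ei}.

Now let $\tau'^{(1)},\dots,\tau'^{(k')}$ be the pendant trees of $F'_{k'}$. Then $s(k,k')\le1+k\,\E[\max_j\Lr(\tau,\tau'^{(j)})]$. For fixed $t$, Jensen's inequality gives $\E[\max_j\Lr(t,\tau'^{(j)})]\le W(t)(\log2k')^\beta$. Choose $i\ge1$ with $k'^3\le2^i\le2k'^3$. Since $\E[X^{3/2}]<\infty$,
\[\E\big[\max_j\Lr(\tau,\tau'^{(j)})\big]\le e_i(\log2k')^\beta+k'\,\E[X^{3/2}]^{2/3}\,\P(\tau\notin\mathbb T_{2^i})^{1/3}\le C\log 2k'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orlicz}]
Let $y=h^{4/5}$. For each integer $L\ge\log h$, put $m=\lceil60L/\log h\rceil$.

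\smallskip\noindent\textbf{The exceptional trees.}
Let $E_L$ be the union of the bad event of Lemma~\ref{lem:forks} and that of Lemma~\ref{lem:skeleton}, the latter with $2m$ in place of $m$ and $z=CL$. If $C$ is large, $\P(E_L)\le e^{-5L}$. Call $t$ exceptional if $\P(E_L\mid\tau=t)>e^{-L}$ for some $L$, or if $\P(\tau=t)=0$. By Markov's inequality, $\tau$ is exceptional with probability at most $\sum_Le^{-4L}\le h^{-3}$. Fix a non-exceptional $t\in\mathbb T_h$. From here on, only $\tau'$ is random.

\smallskip\noindent\textbf{The minor children.}
The \emph{core} of $t$ is the binary tree that remains after deleting all minor children and their descendants. For $v\in t$ and a rooted tree $t'$, set
\[G_v(t')=\Big(\frac1{b(v)}\sum_{w\text{ minor child of }v}\ \max_{w'}\Lr(\theta_wt,\theta_{w'}t')\Big)^{1/\beta},\]
where $w'$ ranges over the children of the root of $t'$. We set $G_v(t')=0$ if there is no $w$ or no $w'$. Convexity of $r\mapsto\exp(r^{1/\beta})$, with weights $W(\theta_wt)/b(v)$, gives $\E[\exp G_v(F'_k)]\le1+2k$. The root degrees of $\tau'$ and $\tau'_*$ have finite means, so
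\begin{equation}\label{Gtail}
\P(G_v(\tau')>r)+\P(G_v(\tau_*')>r)\le Ce^{-r}.
\end{equation}

Let $r_j=C_1(L/j+\log h)$. Let $E'_L$ be the event that, for some $j\ge1$, some rooted subtree of the core has a root-preserving embedding in $\tau'$ under which $j$ of its vertices $v$ have side trees with $G_v>r_j$.

There are at most $h^{2j}$ choices for these $j$ vertices. We may replace the subtree by the union of their ancestral lines, since this can only increase each $G_v$. In that union, every leaf is a chosen vertex and there are fewer vertices with two children than leaves. So at least $j/2$ chosen vertices have at most one child, and \eqref{Gtail} applies to them. By Lemma~\ref{lem:mtf}, if $C_1$ is large,
\[\P(E_L')\le\sum_{j\ge1}(Ch^2)^je^{-jr_j/2}\le e^{-L}.\]

\smallskip\noindent\textbf{A tail bound.}
Work outside $E_L\cup E_L'$, and view a largest common rooted subtree $\ttT$ of $t$ and $\tau'$ as a subtree of $t$. Suppose that $\#\ttT>y$. Let $R$ consist of the core vertices $v\in\ttT$ with $\#\theta_v\ttT>y$. This binary tree contains fewer than $m$ forks of $\ttT$, and so has at most $m$ leaves by \eqref{obs}. Let $A$ be the set of these forks and leaves.

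By \eqref{obs} and Lemma~\ref{lem:skeleton}, the side trees in $\ttT$ of the vertices of $R\setminus A$ have total size at most $2c\,\#R+CyL$. The side tree in $\ttT$ of $v\in A$ has size at most $1+2y+b(v)G_v^\beta$, where $G_v$ is evaluated at the side tree of $v$ in $\tau'$. The $j$th largest of these $G_v$ is at most $r_j$, and $r_j\le CL/j$ because $j\le2m$. By H\"older's inequality,
\[\sum_{v\in A}b(v)G_v^\beta\le CL^\beta B(t)\Big(\sum_{j\ge1}j^{-3\beta/2}\Big)^{2/3}\le CL^\beta B(t).\]
Together with \eqref{length}, this gives
\[\#\ttT\le CL^\beta\big(D(t)(\log h)^{-\beta}+B(t)\big)+CyL,\]
which also holds if $\#\ttT\le y$. As $\#\ttT\le h^2$, we may replace $yL$ by $h^2\wedge yL\le h^{2(1-\beta)}(yL)^\beta=h^{0.92}L^\beta$.

Let $w_0=C\big(D(t)(\log h)^{-\beta}+B(t)+h^{0.92}\big)$ and $U=(\Lr(t,\tau')/w_0)^{1/\beta}$. We have shown that $\P(U>L)\le2e^{-L}$ for all integers $L\ge\log h$. Also, $\P(U>1)\le\P(\#\tau'>h^{0.92})\le Ch^{-0.46}$. Together these give $\P(U>r)\le Ce^{-0.46r}$ for all $r\ge0$, and so $W(t)\le Cw_0$.
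\end{proof}

\subsection{Proof of Proposition~\ref{prop:heavy}}
The lower bound rests on the following construction of nested stars. Appendix~\ref{app} uses it in its asymmetric form.

\begin{lem}\label{lem:nested}
There are constants $\kappa_0\in(0,1)$, $d_0$ and $C$ with the following property. Let $J$ be a finite set of positive integers. For $j\in J$, let the integer $d_j\in[d_0,j]$ and the numbers $p_j,p_j'>0$ satisfy
\[\bmu(j)\le\tfrac12\bmu(d_j),\quad p_j\le\bmu(d_j)\wedge\frac{\kappa_0}{j^2},\qquad
\bmu'(j)\le\tfrac12\bmu'(d_j),\quad p'_j\le\bmu'(d_j)\wedge\frac{\kappa_0}{j^2}.\]
If $m_j:=kp_j\wedge k'p_j'\ge1$ for all $j\in J$, then $s(k,k')\ge C^{-1}\sum_{j\in J}m_j\,s(d_j,d_j)$.
\end{lem}

\begin{proof}
Take $\kappa_0=1/(4+4\sigma^2+4\sigma'^2)$. In $\tau$, independently mark each vertex of height $j\in J$ having at least $d_j$ children with probability $p_j/\bmu(d_j)$. A vertex of height $j$ is then marked with probability $p_j$. A vertex of height at most $j$ has on average at most $2\kappa_0/j$ marked descendants of height at least $j$.

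Say that $\tau$ has \emph{type $j$} if it has exactly one mark at height $j$ and none higher. A tree has at most one type. We compute the probability of type $j$ by Lemma~\ref{lem:mtf}, along the path to the marked vertex $v$. The side trees of the strict ancestors of $v$ contain a mark of height at least $j$ with probability at most $j\sigma^2\cdot2\kappa_0/j\le1/2$. Given that $v$ is marked, it has at most $j$ children with probability at least $1/2$. In that case it has no marked strict descendant with probability at least $1-2\kappa_0\ge1/2$. So type $j$ has probability at least $p_j/8$.

Given type $j$, the subtrees of the first $d_j$ children of $v$ are independent Bienaym\'e trees conditioned to carry no mark, an event of probability at least $1/2$. Define types for $\tau'$ in the same way. Two trees of type $j$ have a common rooted subtree made of the path to the marked vertex and a common subtree of these two conditioned stars. The joint conditioning has probability at least $1/4$. So by Lemma~\ref{lem:star}(c), if $d_0$ is large, the expected size of this common subtree is at least $s(d_j,d_j)/4$.

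Finally, reveal the types of the pendant trees of $F_k$ and $F'_{k'}$, and pair trees of equal type. By \eqref{PZ}, the expected number of pairs of type $j$ is at least $m_j/C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Let $f(k)=s(k,k)/k$. For fixed $\gamma>0$ and $q\in(0,1)$,
\begin{equation}\label{gscale}
g_\gamma(k^q)=e^{\gamma\log^2q}\,(\log k)^{-2\gamma\log(1/q)}\,g_\gamma(k).
\end{equation}

\smallskip\noindent\textbf{Lower bound.}
For $\lambda=2$, Lemma~\ref{lem:star}(a) suffices. Otherwise let $0<\gamma<\frac{2-\lambda}{4\log2}$. Choose $\alpha\in(\lambda/2,1)$ and a small $\delta>0$ such that $1-\alpha>2\gamma\log(1/q)$, where $q=\frac12-3\delta$. For large $k$, Lemma~\ref{lem:nested} applies with
\[J=[k^{1/2-2\delta},k^{1/2-\delta}]\cap\mathbb Z,\qquad d_j=\lfloor j(\log j)^{-\alpha}\rfloor,\qquad p_j=p_j'=\kappa_0j^{-2},\]
because $\bmu(d_j)\ge j^{-2}$ and $\bmu(j)=o(j^{-2})$, and likewise for $\mu'$. It gives
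\[f(k)\ge C^{-1}\sum_{j\in J}\frac{d_j}{j^2}f(d_j)\ge C^{-1}(\log k)^{1-\alpha}\min_{k^q\le d<k}f(d).\]
By \eqref{gscale} and induction, $f(k)/g_\gamma(k)$ is bounded away from zero.

\smallskip\noindent\textbf{Upper bound.}
Put $\omega_i=2^i\big(\bmu(2^{i-1})^{1/2}+\bmu'(2^{i-1})^{1/2}\big)$, and suppose that
\begin{equation}\label{omega}
\sum_{i=1}^I\omega_i\le CI^\alpha\qquad(I\ge1).
\end{equation}
Finite variance gives $\sum_i\omega_i^2<\infty$, so \eqref{omega} always holds with $\alpha=1/2$. Under the tail assumption, it holds for every $\alpha>1-\lambda/2$. It is therefore enough to show that $f=O(g_\gamma)$ whenever $\gamma>\alpha/(2\log2)$. Choose a small $\delta>0$ with $2\gamma\log(1/q)>\alpha$, where now $q=\frac12+2\delta$.

Let $k$ be large, $x=k^{1/2+\delta}$ and $L=10\log k$. By Lemma~\ref{lem:star}(b), $s(k,k)\le s^x(k,k)+CkL$. For a tree $t$, let $\rho(t)=\Ht(t)\vee\Delta(t)\vee h_0$, and let $d(t)$ be the least power of two that is at least $\Delta(t)\vee2$. Define
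\[Z(t)=\begin{cases}\dfrac{CL}{\log d(t)}\,s\big(d(t),d(t)\big)+CL^3\rho(t)&\text{if }\rho(t)\le x,\\[1ex] x&\text{otherwise.}\end{cases}\]
Apply Lemma~\ref{lem:crude} to all $k^2$ pairs $(t,t')$ of pendant trees and all integers $h\in[h_0,x]$. Outside an event of probability $k^{-7}$, the choice $h=\rho(t)\vee\rho(t')$ shows that every pair satisfies
\[\Lr(t,t')\wedge x\le Z(t)+Z(t').\]
Hence $s^x(k,k)\le2+k\,\E[Z(\tau)+Z(\tau')]$. By \eqref{basic} and \eqref{basic2}, $\P(\rho(\tau)>r)\le C/r$ and $\P(d(\tau)=2^i)\le C2^{-i}\omega_i$, and likewise for $\tau'$. With $I=\lfloor\log_2(2x)\rfloor$, we obtain
\[f(k)\le CL^4+CL\sum_{i=1}^I\frac{\omega_i}{i}f(2^i).\]
Assume inductively that $f(d)\le Kg_\gamma(d)$ for $2\le d<k$, where $K\ge1$. For large $k$, the maximum of $g_\gamma(2^i)/i$ over $i\le I$ is attained at $I$, and $I$ is of order $L$. So
\[f(k)\le CL^4+CKL^\alpha g_\gamma(k^q).\]
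By \eqref{gscale}, this is at most $Kg_\gamma(k)$ once $k$ exceeds a threshold that does not depend on $K$. Choose $K$ to cover the smaller values of $k$.
\end{proof}

\section{Conditioned trees, and reduction to a single centre}\label{sec:cond}

\subsection{Strategy}
Fix $\eta\in(0,1/40)$. In this section $C$ does not depend on $\eta$, and $n$ is large in terms of $\eta$. We use the three scales
\[z=\lceil n^{1/2-2\eta}\rceil,\qquad y=\lceil n^{1/2-\eta}\rceil,\qquad x=n^{1/2-\eta/2}.\]
A vertex of a rooted tree is a \emph{junction} if it has at least $z$ children, or has two children whose subtrees have height at least $z$. We shall see that a common subtree can split substantially only at a vertex that is a junction in both trees, and that there is at most one such vertex.

Consider paths $(u_0,\dots,u_\ell)$ in $\tau_n$ and $(u_0',\dots,u_\ell')$ in $\tau_n'$. Call an index $0<i<\ell$ \emph{regular} if neither $u_i$ nor $u_i'$ is the vertex of its path nearest to the root. Let $I$ be the set of regular indices, so that $\ell-3\le\#I\le\ell$. For $i\in I$, let $X_i$ be $\Lr$ of the side trees of $u_i$ and $u_i'$.

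\begin{lem}\label{lem:typical}
With high probability, the following hold for all $u\in\tau_n$ and $u'\in\tau_n'$, and for all pairs of paths of equal length.
\begin{enumerate}
\item[(a)] $\Lr(\theta_u\tau_n,\theta_{u'}\tau_n')\le n^{\eta/4}\big(1+\Ht(\theta_u\tau_n)\wedge\Ht(\theta_{u'}\tau_n')\big)$.
\item[(b)] If $\rk_u<z$, then $\sum_{w\text{ child of }u}(1+\Ht(\theta_w\tau_n))\wedge z\le z\log^2n$, and likewise for $u'$.
\item[(c)] $\big|\sum_{i\in I}(X_i\wedge r)-\#I\cdot\E[X_*\wedge r]\big|\le\eta\,\#I+r\log^2n$ for $r=1,\dots,n$.
\item[(d)] $\big|S^x(\theta_u\tau_n,\theta_{u'}\tau_n')-s^x(\rk_u,\rk_{u'})\big|\le\eta\,s^x(\rk_u,\rk_{u'})+x\log^2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Count violations at heights less than $n$ in the unconditioned trees, using Lemma~\ref{lem:mtf}. For (c), a path together with its connection to the root has one of polynomially many shapes and at most one vertex with two children. For each pair of shapes, the $X_i$ with $i\in I$ become independent copies of $X_*$. Use Proposition~\ref{prop:input}(a) for (a), and \eqref{conc} for (b), (c) and (d). In each case, the expected number of violations decays faster than any power of $n$. Conditioning on both sizes costs a factor of at most $Cn^3$.
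\end{proof}

The next properties fail with larger probability, so we transfer them by Lemma~\ref{lem:transfer} instead. The proof is in Section~\ref{sec:rare}.

\begin{lem}\label{lem:rare}
With high probability, the following hold.
\begin{enumerate}
\item[(e)] No junction of $\tau_n$ has the same height as a junction of $\tau_n'$.
\item[(f)] No distance between two distinct junctions of $\tau_n$ is also a distance between two junctions of $\tau_n'$.
\item[(g)] Every vertex $u$ of either tree has $\rk_u\le\sqrt n$ and $a_j(u)\le C\rk_u/j+\eta\sqrt n/j^2$ for all $j\ge4$.
\end{enumerate}
\end{lem}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rooted}}
Assume (a)--(g). Since $\E[X_*\wedge y]\to c$, property (c) implies that every pair of paths of length $\ell$ satisfies
\begin{equation}\label{lln}
\Big|\sum_{i\in I}(X_i\wedge y)-c\ell\Big|\le2\eta\ell+2y\log^2n.
\end{equation}
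Lemma~\ref{lem:star}(a), applied when $k\wedge k'\ge n^{1/4}$, gives
\begin{equation}\label{absorb}
(k\wedge k')\log n\le Cs(k,k')+\sqrt n.
\end{equation}
Combine this with (d), the degree bound in (g), and Lemma~\ref{lem:star}(b) with $\eps=1/2$. For all $u,u'$ we get
\begin{equation}\label{starerr}
\big|S^x(\theta_u\tau_n,\theta_{u'}\tau_n')-s(\rk_u,\rk_{u'})\big|\le C\eta(M_n+\sqrt n).
\end{equation}

The \emph{branches} of a tree $\ttT$ at $v$ are the components of $\ttT\setminus\{v\}$. Call $v$ a \emph{knot} if more than $y$ vertices of $\ttT$ lie outside its two largest branches.

\begin{lem}\label{lem:centre}
Every common subtree $\ttT$ of $\tau_n$ and $\tau_n'$ can be rooted at a vertex $o$ in such a way that no other vertex is a $y$-fork. Moreover, a common rooted subtree of $\tau_n$ and $\tau_n'$ has no $y$-fork at all.
\end{lem}

\begin{proof}
We first show that any common subtree $Q$ whose image in $\tau_n$ lies among the descendants of $w$ satisfies
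\begin{equation}\label{unrooted}
\#Q\le n^{\eta/2}(1+h),\qquad\text{where }h=\Ht(\theta_w\tau_n).
\end{equation}
Let $v,v'\in Q$ be the vertices whose images are nearest to the roots of $\tau_n$ and $\tau_n'$ respectively. The path from $v$ to $v'$ has length at most $h$, and all its interior indices are regular. The side tree in $Q$ of a vertex of this path is mapped to descendants of that vertex in both trees. By (a), its size is at most $r=\lceil n^{\eta/4}(1+h)\rceil\wedge n$. By (c), $\#Q\le2r+(c+\eta)h+r\log^2n$, which proves \eqref{unrooted}.

Suppose that $v\in\ttT$ is mapped to a non-junction $u\in\tau_n$. Discard the branch at $v$ through the parent of $u$, and the branch through the child of $u$ whose subtree has height at least $z$, if these exist. By \eqref{unrooted} and (b), at most $1+n^{\eta/2}z\log^2n\le y$ vertices remain. The same argument applies in $\tau_n'$. So both images of a knot are junctions, and by (f), $\ttT$ has at most one knot.

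If $\ttT$ has a knot, call it $o$. For $v\ne o$, the branch at $v$ containing $o$ has more than $y$ vertices. As $v$ is not a knot, that branch is one of its two largest. If $\ttT$ has no knot, let $o$ be a centroid; then that branch is a largest one. In both cases, the light mass of $v$ in $\ttT$ rooted at $o$ is the number of vertices outside its two largest branches, which is at most $y$.

For a common rooted subtree, the discarding argument shows that both images of a $y$-fork are junctions. They have the same height, contrary to (e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that (a)--(g) imply
\begin{equation}\label{goal}
|\LCS(\tau_n,\tau_n')-M_n|\le C\eta(M_n+\sqrt n).
\end{equation}
This suffices, because $\eta$ is arbitrary and $M_n\ge\Ht(\tau_n)\wedge\Ht(\tau_n')$ makes $\sqrt n/M_n$ tight.

\smallskip\noindent\textbf{Lower bound.}
Let $u,u'$ attain the maximum in $M_n$. For $j=1,2,3$, take paths of length $a_j(u)\wedge a_j(u')$ from $u$ and $u'$ through the corresponding neighbours. At every regular index, attach a largest common rooted subtree of the two side trees.

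Next take a matching that attains $S^x(\theta_u\tau_n,\theta_{u'}\tau_n')$. Drop the at most six pairs that involve a neighbour already used, and attach the common subtrees of the other pairs at the centre. These pieces lie in distinct branches at $u$, and in distinct branches at $u'$, so they form a common subtree. By \eqref{lln} and \eqref{starerr}, its size is at least $M_n-C\eta(M_n+\sqrt n)$.

\smallskip\noindent\textbf{Upper bound.}
Root a largest common subtree as in Lemma~\ref{lem:centre}, and let $u,u'$ be the images of $o$. At most two branches at $o$ pass through the parent of $u$ or of $u'$. Hence $o$ and the branches of size at most $x$ contribute at most $S^x(\theta_u\tau_n,\theta_{u'}\tau_n')+2x$.

Consider a branch $Q$ with $\#Q>x$. Step from $o$ into $Q$ and follow the heavy path, obtaining a path of some length $\ell$. The light masses along it, apart from that of $o$, are at most $y$. At a regular index $i$, the light mass is also at most $X_i$. By \eqref{lln}, $\#Q\le(c+2\eta)\ell+3y\log^2n$. Since $y\log^2n=o(x)$, it follows that
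\[x<\#Q\le(c+3\eta)\ell.\]
Let $\ell_1\ge\dots\ge\ell_J$ be the lengths obtained from all such branches. The paths leave $o$ through distinct neighbours, so $\ell_j\le a_j(u)\wedge a_j(u')$. As $\ell_J\ge x/(c+1)$, property (g) gives $J\le Cn^{\eta/2}$. Applying (g) to whichever of $u,u'$ has fewer children, and then \eqref{absorb}, we find
\[\sum_{j=4}^J\ell_j\le C\eta(\rk_u\wedge\rk_{u'})\log n+\eta\sqrt n\le C\eta(M_n+\sqrt n).\]
The large branches therefore contribute at most $c\sum_{j\le3}a_j(u)\wedge a_j(u')+C\eta(M_n+\sqrt n)$. With \eqref{starerr}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $H_n=\Ht(\tau_n)\wedge\Ht(\tau_n')$. For a lower bound, apply \eqref{lln} to two paths of length $H_n$ from the roots. For an upper bound, apply it to the heavy path of a largest common rooted subtree, which has no $y$-fork by Lemma~\ref{lem:centre}. We obtain $|\Lr(\tau_n,\tau_n')-cH_n|\le2\eta H_n+3y\log^2n$ with high probability. As $\eta$ is arbitrary, \eqref{crt} completes the proof.
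\end{proof}

\subsection{Proof of Lemma~\ref{lem:rare}}\label{sec:rare}
By \eqref{GK}, we may fix $K$ and work on $\mathcal G_K$ and its analogue for $\tau_n'$. Implicit constants in $O(\cdot)$ may depend on $K$ and $\eta$.

\begin{proof}[Proof of (e) and (f)]
The root of $\tau$ is a junction with probability
\[q\le\bmu(z)+\sigma^2\P(\Ht(\tau)\ge z)^2\le Cz^{-2}.\]
By Lemma~\ref{lem:transfer}, the expected number of junctions of $\tau_n$ at a given height, on $\mathcal G_K$, is $O(\sqrt n\,z^{-2})=O(n^{-1/2+4\eta})$. The two trees are independent. Summing over $O(\sqrt n)$ heights shows that (e) fails with probability $O(n^{-1/2+8\eta})$.

Now fix $1\le j\le2K\sqrt n$, and count pairs of junctions of $\tau$ at distance $j$ and at heights at most $K\sqrt n$. If neither is an ancestor of the other, there are $O(n)$ shapes for the union of their ancestral lines, each of weight at most $\sigma^2q^2$. If one is an ancestor of the other, there are $O(\sqrt n)$ shapes. In that case the root of the side tree of the ancestor has at least $z-1$ children, or has a child whose subtree has height at least $z$. For $\tau_*$, this has probability at most $C/z$. The expected number of pairs is thus
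\[O(nz^{-4}+\sqrt n\,z^{-3})=O(n^{-1+8\eta}).\]
By Lemma~\ref{lem:transfer}, the corresponding expectation in $\tau_n$, on $\mathcal G_K$, is $O(n^{-1/2+8\eta})$. Multiplying the bounds for the two trees and summing over $j$, we see that (f) fails with probability $O(n^{-1/2+16\eta})=o(1)$.
\end{proof}

\begin{proof}[Proof of (g)]
Let $h_1\ge h_2\ge\cdots$ be the values of $1+\Ht(\theta_wt)$ over the children $w$ of a vertex $u$ of a tree $t$, padded with zeros. Then $a_{j+1}(u)\le h_j$. By \eqref{basic}, there is $C_0$ such that, at the root of $F_k$,
\[\P(h_j>r)\le\binom kj\Big(\frac Cr\Big)^j\le\Big(\frac{C_0k}{2jr}\Big)^j.\]
Let $\delta=\frac\eta2\wedge\frac1{8K}$. Call $u$ \emph{bad} if $C_0\rk_u\le\delta\sqrt n$ and
\[h_j>(C_0\rk_u/j)\vee(\delta\sqrt n/j^2)\qquad\text{for some }j\ge3.\]
This property is covered by Lemma~\ref{lem:transfer}. The root of $F_k$ is bad with probability at most
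\[\sum_{j\ge3}2^{-(j-3)}\Big(\frac{C_0kj}{2\delta\sqrt n}\Big)^3=O\big((k/\sqrt n)^3\big).\]
Hence the expected number of bad vertices of $\tau_n$, on $\mathcal G_K$, is $O\big(n\,\E[(\xi/\sqrt n)^3\wedge1]\big)$. This tends to zero by dominated convergence, since $n((\xi/\sqrt n)^3\wedge1)\le\xi^2$. Finally, $\Delta_n=o(\sqrt n)$ in probability by Lemma~\ref{lem:deg}(a), so (g) follows.
\end{proof}

\section{Scaling limit}\label{sec:limit}

By the definition of $M_n$ and the monotonicity of $s$,
\begin{equation}\label{sandwich}
\max\{cY_n,\ s(\Delta_n,\Delta_n')\}\le M_n\le cY_n+s(\Delta_n,\Delta_n').
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Sufficiency, with joint convergence, follows from \eqref{sandwich}, Theorem~\ref{thm:main} and Proposition~\ref{prop:input}(c).

Conversely, assume \eqref{limit}. Then $M_n/\sqrt n$ and $cY_n/\sqrt n$ have the same finite limit in distribution. Since the first dominates the second, their difference tends to zero in probability. Suppose that $\P(s(\Delta_n,\Delta_n')>\eps\sqrt n)\ge\eps$ along a subsequence. This event depends only on the two multisets of out-degrees. By Lemma~\ref{lem:deg}(c), with probability bounded away from zero it occurs together with
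\[cY_n\le3c\operatorname{diam}(\tau_n)<\eps\sqrt n/2.\]
Then $M_n-cY_n>\eps\sqrt n/2$, a contradiction.
\end{proof}

\begin{proof}[Proof that \eqref{limit} implies \eqref{mincond}]
Suppose that $\bmu(k)\wedge\bmu'(k)\ge\eps(k\log k)^{-2}$ for infinitely many $k$. The admissible sizes have bounded gaps, so for these $k$ we can choose admissible $n\sim(k\log k)^2$. By Lemma~\ref{lem:deg}(b), $\Delta_n\wedge\Delta_n'\ge k$ with probability bounded away from zero. On that event, $s(\Delta_n,\Delta_n')\ge\sqrt n/C$ by Lemma~\ref{lem:star}(a). By Corollary~\ref{cor:pairs}, \eqref{limit} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Assume (i). Then $n\bmu(\eps\sqrt n/\log n)\to0$ for every $\eps>0$, so $\Delta_n\log n/\sqrt n\to0$ in probability. By Proposition~\ref{prop:light}, $s(\Delta_n,\Delta_n')\le C\Delta_n\log2n$, and Corollary~\ref{cor:pairs} gives (ii). Statement (iii) is a special case of (ii). The preceding proof shows that (iii) implies (i).
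\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
With high probability $\Delta_n\vee\Delta_n'\le\sqrt n$, and $Y_n/\sqrt n$ is tight. Under the tail assumption, Lemma~\ref{lem:deg}(a) also gives $\Delta_n\wedge\Delta_n'\ge\sqrt n/\log^2n$ with high probability. Both of these values of $k$ satisfy $\log\log k\sim\log\log n$ and $\log(k/\sqrt n)=O(\log\log n)$. The theorem now follows from Proposition~\ref{prop:heavy}, \eqref{sandwich} and Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} reduces the finite-variance problem to the function $s$, which we have estimated but not evaluated.

\begin{enumerate}
\item Does $s(k,k)/(k\log k)$ converge under condition (i) of Theorem~\ref{thm:threshold}?
\item If $\mu=\mu'$ and $\bmu(k)\sim a(k\log k)^{-2}$ with $a>0$, then \eqref{limit} fails. For which such $\mu$ does $\LCS(\tau_n,\tau_n')/\sqrt n$ converge to a different law?
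\item Suppose the two tails have different exponents $\lambda,\lambda'\in[1,2)$. Does Theorem~\ref{thm:beyond} hold with $\lambda\vee\lambda'$ in place of $\lambda$?
\item Our proofs do not cover infinite variance. If both tails are of order $k^{-\alpha}$ with $1<\alpha<2$, the nesting of stars suggests the size $n^{1/\alpha}\exp\big((1+o(1))(\log\log n)^2/(2\log\alpha)\big)$, rather than the order $n^{1/\alpha}$ conjectured in \cite{AABDK}. Is this correct?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:min}}\label{app}

The first assertion was proved in Section~\ref{sec:limit}. For the example, we make the two tails heavy at different scales. Take integers $n_m$ with $n_1$ large and $n_{m+1}\ge e^{n_m}$, and let $k'_m=\lfloor\sqrt{n_m}\,(\log n_m)^{-0.45}\rfloor$. For $d\ge2$, set
\begin{align*}
\mu(d)&=\eps d^{-3}(\log d)^{-2.1}+\eps d^{-3}(\log d)^{-1.5}\sum_m\I{n_m^{1/10}\le d\le n_m^{1/3}},\\
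\mu'(d)&=\eps d^{-3}(\log d)^{-2.1}+\eps\sum_mn_m^{-1}\I{d=k'_m}.
\end{align*}
For small $\eps$, we can choose positive masses at $0$ and $1$ that make these probability distributions with mean $1$. Both variances are finite. The tail $\bmu(d)$ is of order $d^{-2}(\log d)^{-2.1}$ outside the intervals $[n_m^{1/11},n_m^{1/3}]$. The same is true of $\bmu'(d)$ outside the intervals $[n_m^{2/5},n_m^{1/2}]$. These intervals are disjoint, so \eqref{mincond} holds.

Let $n=n_m$, $k'=k'_m$ and $k=\lfloor\sqrt n\,(\log n)^{-1.05}\rfloor$. By Lemma~\ref{lem:deg}(b), the event $\{\Delta_n\ge k,\ \Delta_n'\ge k'\}$ has probability bounded away from zero. For integers $j\in[n^{1/9},n^{1/5}]$, put $d_j=\lfloor j(\log n)^{-3/4}\rfloor$. Then
\[\bmu(d_j)\asymp j^{-2},\qquad\bmu'(d_j)\asymp j^{-2}(\log n)^{-0.6},\]
while $\bmu(j)=o(\bmu(d_j))$ and $\bmu'(j)=o(\bmu'(d_j))$. So Lemma~\ref{lem:nested} applies with $m_j\asymp kj^{-2}$, which tends to infinity. By Lemma~\ref{lem:star}(a),
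\[s(k,k')\ge C^{-1}\sum_{n^{1/9}\le j\le n^{1/5}}\frac k{j^2}\,j(\log n)^{1/4}\ge C^{-1}\sqrt n\,(\log n)^{1/5}.\]
By \eqref{sandwich} and Theorem~\ref{thm:main}, $\LCS(\tau_n,\tau_n')/\sqrt n$ is not tight.\qed

\end{document}
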